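\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Hankel multipliers in high dimensions]{Weak type bounds for Hankel multipliers of Laplace transform type in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hankel multipliers of Laplace transform type on $(0,\infty)^n$ have weak type $(1,1)$ norm $O(\sqrt{\log(n+1)})$, uniformly in the orders of the transform, and that no bound independent of $n$ exists. For the imaginary powers of the Bessel operator, and of every symmetric submarkovian generator, a dimension-free bound does hold, and we find its exact order of growth in the exponent.
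\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_n)\in(-1/2,\infty)^n$, and endow $(0,\infty)^n$ with the measure $d\omega_\lambda=\prod_jx_j^{2\lambda_j}dx$. The Hankel transformation
$$h_\lambda f(x)=\int_{(0,\infty)^n}\prod_{j=1}^n(x_jy_j)^{-\lambda_j+1/2}J_{\lambda_j-1/2}(x_jy_j)f(y)\,d\omega_\lambda(y)$$
extends from $C_c^\infty((0,\infty)^n)$ to a unitary involution of $L^2(\omega_\lambda)$. It diagonalizes the Bessel operator
$$\Delta_\lambda=-\sum_{j=1}^n\Big(\frac{\partial^2}{\partial x_j^2}+\frac{2\lambda_j}{x_j}\frac{\partial}{\partial x_j}\Big),$$
which we identify with the self-adjoint operator $h_\lambda|y|^2h_\lambda$. For $\phi\in L^\infty(0,\infty)$ put
$$m_\phi(u)=u\int_0^\infty e^{-tu}\phi(t)\,dt,\quad u>0,\qquad m_\phi(0)=0.$$
The Hankel multipliers of Laplace transform type are the operators
$$T_\lambda^\phi f=m_\phi(\Delta_\lambda)f=h_\lambda\big(m_\phi(|y|^2)h_\lambda f\big).$$
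If $T$ is a bounded operator on $L^2(X,\omega)$, we write $\|T\|_w$ for the least constant such that
$$\alpha\,\omega(\{|Tf|>\alpha\})\le\|T\|_w\|f\|_1,\qquad \alpha>0,\ f\in L^1\cap L^2 .$$
When it is finite, $T$ extends to a map from $L^1$ into $L^{1,\infty}$ with the same bound.

For $1<p<\infty$, Stein's theorem \cite[p.~121]{St} bounds $T_\lambda^\phi$ on $L^p(\omega_\lambda)$ independently of $n$ and $\lambda$. The finiteness of $\|T^\phi_\lambda\|_w$ was established in dimension one in \cite{BMR}, and for all $n$ and $\lambda$ by Betancor, Castro and Curbelo \cite[Theorem 1.1]{BCC}. Calder\'on--Zygmund theory for these operators was developed in \cite{BCN} and \cite{CS}, and H\"ormander type theorems containing the result of \cite{BCC} appear in \cite{DPW} (for restricted $\lambda$) and \cite{KP}. In these works the weak type constant depends on $n$ and $\lambda$ in an unspecified way.

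Dimension-free weak type estimates have recently been obtained, by means of obstacle problems, for Riesz transforms (\cite{OSS}, and \cite{Mu} in the Dunkl setting), for second order Riesz transforms and L\'evy multipliers \cite{BHV}, and for the Poisson $g$-function and the multipliers that it dominates \cite{LLL}. For the Euclidean heat maximal operator, the bound $O(\log n)$ of \cite{SS} was lowered to $O(\log\log n)$ in \cite{WY}. It is therefore natural to ask whether Stein's theorem has a dimension-free endpoint. Our main result shows that it does not, although the dependence on $\lambda$ can be removed and the dependence on $n$ is very mild.

\begin{Th}\label{main}
There are absolute constants $C,c,n_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $n\ge1$, $\lambda\in(-1/2,\infty)^n$ and $\phi\in L^\infty(0,\infty)$,
$$\|T_\lambda^\phi\|_w\le C\sqrt{\log(n+1)}\,\|\phi\|_\infty .$$
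\item[(b)] For every $n\ge n_0$ there is $\phi$ with $\|\phi\|_\infty=1$ such that
$$\|T_\lambda^\phi\|_w\ge c\,(\log\log n)^{1/4}\quad\text{for all }\lambda\in(-1/2,\infty)^n .$$
Moreover, there is a single $\phi\in L^\infty(0,\infty)$ for which $\inf_\lambda\|T_\lambda^\phi\|_w\to\infty$ as $n\to\infty$.
\end{itemize}
\end{Th}

The proof, given in Section 3, applies also to the Laplacian on $\mathbb R^n$. The bounds in (a) and (b) do not match, and we do not determine the exact order of growth in $n$. Multipliers of Laplace transform type are projections of martingale transforms with time-dependent integrands (see \cite{Ba} for such projections). Thus the examples behind (b) also show that the dimension-free bounds of \cite{BHV} do not extend to general projections of martingale transforms, a case left open there.

Part (a) rests on a result that uses no geometry. We call a nonnegative self-adjoint operator $L$ on $L^2(X,\omega)$, with $\omega$ $\sigma$-finite, \emph{submarkovian} when the operators $W_t=e^{-tL}$ preserve positivity and contract $L^1$ and $L^\infty$. For a bounded Borel function $\phi$ we set
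$$[\phi]=\sup_{s>0}\Big(\int_0^\infty\big|\phi(s+t)-\phi(\max\{s,t\})\big|^2\,\frac{dt}t\Big)^{1/2}.$$

\begin{Th}\label{general}
There is an absolute constant $C$ such that, for every submarkovian operator $L$,
$$\|m_\phi(L)\|_w\le C\big(\sup|\phi|+[\phi]\big).$$
In particular, if $N\ge2$ and $\phi$ is locally Lipschitz with $|\phi|\le1$ and $|t\phi'(t)|\le N$, then $\|m_\phi(L)\|_w\le C\sqrt{\log N}$. In this generality the order $\sqrt{\log N}$ is optimal.
\end{Th}

By Laplace inversion, a bounded holomorphic function on a sector $|\arg z|<\vartheta$, with $\vartheta>\pi/2$, coincides on $(0,\infty)$ with some $m_\phi$ for which $\phi$ and $t\phi'$ are bounded. So this holomorphic functional calculus is of weak type $(1,1)$ for every submarkovian operator. For the corresponding $L^p$ theory see \cite{Co} and \cite{CD}.

Theorem \ref{general} is proved in Section 2. We use the filling scheme of Chacon and Ornstein \cite{CO} (see also \cite{Ro}), a discrete form of the obstacle problem, and keep track of the \emph{time} at which each portion of mass is stopped. This reduces the weak type of $m_\phi(L)$ to an $L^2$ maximal inequality for the translates of $\phi$. To deduce Theorem \ref{main}(a) we smooth $\phi$ at relative scale $n^{-2}$, and control the remainder with an obstacle problem for $\Delta_\lambda^{1/2}$ and a convexity inequality for the heat kernel. The use of obstacle problems for weak type bounds comes from \cite{OSS}. A related splitting in logarithmic time, and a killed semigroup, are used in \cite{SS}. The lower bounds release mass after prescribed delays, an idea that goes back to Ornstein's counterexample \cite{Or} (see also \cite{Ta}).

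In Section 4 we apply the same method to imaginary powers, with the convention $0^{i\beta}=0$. For fixed $n$ and $\lambda$, the norm $\|\Delta_\lambda^{i\beta}\|_w$ grows polynomially in $\beta$; see \cite{KP} and \cite{BHL}. The following theorem gives the best bound that is uniform in $n$ and $\lambda$, up to an absolute factor.

\begin{Th}\label{imag}
There is an absolute constant $C$ such that, for every submarkovian operator $L$ and every $\beta\in\mathbb R\setminus\{0\}$,
$$\|L^{i\beta}\|_w\le C\Big(\frac{\sinh\pi\beta}{\pi\beta}\Big)^{1/2}.$$
Conversely, if $n\ge n(\beta)$, then $\|\Delta_\lambda^{i\beta}\|_w\ge\frac18\big(\frac{\sinh\pi\beta}{\pi\beta}\big)^{1/2}$ for every $\lambda\in(-1/2,\infty)^n$.
\end{Th}

We record the facts about Bessel functions that we need (see \cite{W}). Put $\nu_j=\lambda_j-1/2>-1$. The operator $\Delta_\lambda$ is injective and submarkovian. The kernel of $e^{-t\Delta_\lambda}$ with respect to $\omega_\lambda$ is $W_t(x,y)=\prod_jp_t^{\nu_j}(x_j,y_j)$, where
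\begin{equation}\label{heat}
p_t^\nu(x,y)=\frac{(xy)^{-\nu}}{2t}I_\nu\Big(\frac{xy}{2t}\Big)e^{-(x^2+y^2)/4t}.
\end{equation}
The function $z^{-\nu}I_\nu(z)$ is even, entire and positive on $\mathbb R$, and
\begin{equation}\label{ode}
z\,(zI_\nu'(z))'=(z^2+\nu^2)I_\nu(z).
\end{equation}
For $\nu>0$ the one-dimensional Green function is
\begin{equation}\label{green}
\int_0^\infty p^\nu_t(x,y)\,dt=\frac1{2\nu}\max\{x,y\}^{-2\nu}.
\end{equation}

The letters $C$ and $c$ stand for positive absolute constants, not necessarily the same at each occurrence. Suprema of families in $L^2$ are lattice suprema. In proving weak type bounds it suffices, at the cost of an absolute factor, to consider $f\ge0$.

\section{Proof of Theorem \ref{general}}

We begin with the filling scheme.

\begin{Lem}\label{fill}
Let $P$ be a positivity preserving operator of norm less than one on $L^1$ and on $L^2$. Let $0\le f\in L^1\cap L^2$ and $\gamma>0$. There are functions $g_k,b_k\ge0$ such that
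\begin{equation}\label{fillid}
P^kf=b_k+\sum_{j=0}^kP^{k-j}g_j,\qquad k\ge0,
\end{equation}
the sum $G=\sum_kg_k$ satisfies $G\le\gamma$ and $\|G\|_1\le\|f\|_1$, and every $b_k$ vanishes on $\{G<\gamma\}$.
\end{Lem}

\begin{proof}
Put $f_0=f$ and, recursively,
$$g_k=\min\Big\{f_k,\ \gamma-\sum_{j<k}g_j\Big\},\qquad b_k=f_k-g_k,\qquad f_{k+1}=Pb_k .$$
Then \eqref{fillid} follows by induction, and $G\le\gamma$. If $b_k(x)>0$, then $\sum_{j\le k}g_j(x)=\gamma$. Finally $\|f_{k+1}\|_1\le\|f_k\|_1-\|g_k\|_1$, which gives $\|G\|_1\le\|f\|_1$.
\end{proof}

Note that $g_k,b_k\le P^kf$, so these functions decay geometrically in $L^1$ and in $L^2$. We write $\phi_s(t)=\phi(s+t)$. The next proposition is the key step.

\begin{Prop}\label{reduction}
Suppose that $|\phi|\le A$ and that
\begin{equation}\label{maxhyp}
\Big\|\sup_{s>0}|m_{\phi_s}(L)g|\Big\|_2\le A\|g\|_2,\qquad g\in L^2,
\end{equation}
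for every injective submarkovian operator $L$. Then $\|m_\phi(L)\|_w\le CA$ for every submarkovian operator $L$.
\end{Prop}

\begin{proof}
For $h>0$ let $P=e^{-h^2}W_h$ and $L_h=(I-P)/h$. Consider the probability densities $\pi_k(t)=t^ke^{-t/h}/(h^{k+1}k!)$ on $(0,\infty)$. We have $e^{-tL_h}=h\sum_k\pi_k(t)P^k$, so $L_h$ is submarkovian. It is also injective. Define $a_{-1}=0$ and
$$a_k=\int_0^\infty\phi(t)\pi_k(t)\,dt,\qquad S_j=(I-P)\sum_{k\ge0}a_{j+k}P^k,\qquad j,k\ge0 .$$
Then $S_0=m_\phi(L_h)$. Since $\pi_{j-1}*\pi_k=\pi_{j+k}$, for $j\ge1$ we have
$$S_j=\int_0^\infty m_{\phi_s}(L_h)\,\pi_{j-1}(s)\,ds .$$
Also $m_{\phi_s}(L_h)\to S_0$ strongly as $s\to0$. Hence \eqref{maxhyp}, applied to $L_h$, gives
\begin{equation}\label{discmax}
\Big\|\sup_{j\ge0}|(S_j-a_{j-1})g|\Big\|_2\le2A\|g\|_2 .
\end{equation}

Let $0\le f\in L^1\cap L^2$ and apply Lemma \ref{fill}. On $\{G<\gamma\}$ all the $b_k$ vanish, so there
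$$S_0f=\sum_{k\ge0}(a_k-a_{k-1})P^kf=\sum_{j\ge0}\sum_{k\ge j}(a_k-a_{k-1})P^{k-j}g_j=\sum_{j\ge0}(S_j-a_{j-1})g_j .$$
These series converge absolutely in $L^2$. Call the last sum $F$. As $P$ is symmetric and $g_j\ge0$, for every $g\in L^2$,
$$\Big|\int Fg\,d\omega\Big|\le\sum_j\int g_j\,|(S_j-a_{j-1})g|\,d\omega\le2A\|G\|_2\|g\|_2$$
by \eqref{discmax}. Thus $\|F\|_2^2\le4A^2\gamma\|f\|_1$. Choosing $\gamma=\alpha/(2A)$ we get
$$\omega(\{|S_0f|>\alpha\})\le\omega(\{G=\gamma\})+\frac{\|F\|_2^2}{\alpha^2}\le\frac{4A}\alpha\|f\|_1 .$$
Therefore $\|m_\phi(L_h)\|_w\le CA$ for all $h$.

The projection $E_0=\lim_{t\to\infty}W_t$ onto $\ker L$ contracts $L^1$. Since $m_\phi$ is bounded and continuous on $(0,\infty)$, the spectral theorem gives $m_\phi(L_h)(f-E_0f)\to m_\phi(L)f$ in $L^2$ as $h\to0$. The weak type bound passes to the limit by Fatou's lemma.
\end{proof}

To verify \eqref{maxhyp} we use two standard inequalities, in which $L$ is injective and submarkovian. The first is Stein's maximal theorem (\cite[p.~73]{St}, \cite{Co}),
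\begin{equation}\label{stein}
\Big\|\sup_{s>0}|W_sg|\Big\|_2\le C\|g\|_2 .
\end{equation}
The second follows from Sobolev's inequality in the variable $\log s$ and the spectral theorem: if $e(s,u)$ is locally absolutely continuous in $s$, then
\begin{equation}\label{sob}
\Big\|\sup_{s>0}|e(s,L)g|\Big\|_2^2\le\|g\|_2^2\ \sup_{u>0}\int_0^\infty\big(|e(s,u)|^2+|s\,\partial_se(s,u)|^2\big)\frac{ds}s .
\end{equation}

\begin{Prop}\label{maxprop}
Inequality \eqref{maxhyp} holds with $A=C(\sup|\phi|+[\phi])$.
\end{Prop}

\begin{proof}
Let $D(s,t)=\phi(s+t)-\phi(\max\{s,t\})$. Then
$$m_{\phi_s}(u)=\int_0^\infty D(s,t)\,ue^{-tu}dt+\phi(s)(1-e^{-su})+e^{-su}m_\phi(u)+e(s,u),$$
where $e(s,u)=\int_s^\infty\phi(t)ue^{-tu}dt-e^{-su}m_\phi(u)$. By the Cauchy--Schwarz inequality, the first term contributes at most
$$[\phi]\Big(\int_0^\infty|tLW_tg|^2\,\frac{dt}t\Big)^{1/2},$$
whose $L^2$ norm is $[\phi]\|g\|_2/2$. The second and third terms are controlled by \eqref{stein}, applied to $g$ and to $m_\phi(L)g$. Finally,
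$$|e(s,u)|\le2\sup|\phi|\,\min\{su,e^{-su}\},\qquad|s\,\partial_se(s,u)|\le2\sup|\phi|\;su\,e^{-su},$$
so \eqref{sob} applies to the last term.
\end{proof}

Propositions \ref{reduction} and \ref{maxprop} give the first assertion of Theorem \ref{general}. If $|\phi|\le1$ and $|t\phi'(t)|\le N$, then $|D(s,t)|\le\min\{2,Nt/s,Ns/t\}$. Hence $[\phi]^2\le C\log N$, which is the second assertion. The optimality follows from the next example, by taking $k$ comparable to $\log N$.

\begin{Prop}\label{finite}
For every large $k$ there are a submarkovian operator $L$ on a finite set and $\phi\in C_c^\infty(0,\infty)$ such that $|\phi|\le1$, $|t\phi'(t)|\le Ck4^k$ and $\|m_\phi(L)\|_w\ge c\sqrt k$.
\end{Prop}

\begin{proof}
Let $\Sigma=\{-1,1\}^k$, with the uniform probability, and let $\sigma\mapsto t_\sigma$ be a bijection from $\Sigma$ onto $\{2k,4k,\dots,2^k\cdot2k\}$. Fix a nonzero $\eta\in C_c^\infty(1,2)$ with $0\le\eta\le1$, and put
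$$\phi(t)=\sum_{\sigma\in\Sigma}\sum_{j=1}^k\sigma_j\,\eta\big(2^j(t-t_\sigma)\big).$$
The summands have disjoint supports, so $\phi$ satisfies the stated bounds.

Let $e^{-tH}$ be the semigroup of the chain on $\Sigma$ that flips the $j$th coordinate at rate $2^{j-1}$. The Walsh function $z_S=\prod_{j\in S}z_j$ is an eigenfunction of $H$ with eigenvalue $u_S=\sum_{j\in S}2^j$. For $r\in\mathbb N$ and $\delta>0$, let $X=\{0,1,\dots,r\max t_\sigma\}\times\Sigma$, and give the point $(y,z)$ the mass $\delta^y2^{-k}$. Consider the chain on $X$ in which $y$ decreases by one at rate $r$ and increases by one at rate $r\delta$, whenever possible, and $z$ moves according to $H$ while $y=0$ and is frozen otherwise. This chain is reversible, so it defines a submarkovian operator $L$.

Let $f_\sigma$ be the density of the unit mass at $(rt_\sigma,\sigma)$, and let $f=2^{-k}\sum_\sigma f_\sigma$. Let $\delta\to0$ and then $r\to\infty$. By the law of large numbers, the time of arrival at $y=0$ tends to $t_\sigma$. Thus, boundedly and for $t\ne t_\sigma$,
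$$W_tf_\sigma(0,z)\to\chi_{(t_\sigma,\infty)}(t)\sum_Se^{-(t-t_\sigma)u_S}\sigma_Sz_S .$$
Since $m_\phi(L)=\int\phi'(t)W_t\,dt$ and $\phi(t_\sigma)=0$, we obtain
$$m_\phi(L)f(0,z)\to2^{-k}\sum_\sigma\sum_{S\neq\emptyset}\sigma_Sz_S\int_0^\infty\phi(t_\sigma+t)\,u_Se^{-tu_S}dt .$$
The range $t\ge2k$ contributes at most $2^ke^{-4k}$. For $0<t<2k$ we have $\phi(t_\sigma+t)=\sum_j\sigma_j\eta(2^jt)$, and only the sets $S=\{j\}$ survive the average in $\sigma$. So this range contributes $(z_1+\dots+z_k)\int\eta(t)e^{-t}dt$, whose modulus exceeds $c\sqrt k$ with probability at least $c$. As $\|f\|_1=1$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove (a), for which we need three lemmas. The first is the decomposition of Br\'ezis and Strauss \cite{BS}; see also \cite[Theorem 2.1]{BHV}. We include a short derivation from Lemma \ref{fill}.

\begin{Lem}\label{obstacle}
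Let $A$ be submarkovian, $0\le f\in L^1\cap L^2$ and $\gamma,\delta>0$. Then
$$f=G+(A+\delta)w,$$
where $0\le w\in D(A)$, $0\le G\le\gamma$, $\|G\|_1\le\|f\|_1$, and $G=\gamma$ on $\{w>0\}$. In particular, $\omega(\{w>0\})\le\|f\|_1/\gamma$ and $\|G\|_2^2\le\gamma\|f\|_1$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{fill} with $P=(I+h(A+\delta))^{-1}$, and put $G_h=\sum g_k$ and $b=\sum b_k$. Summing \eqref{fillid} gives $f=G_h+(I-P)b$. Hence, with $R=(A+\delta)^{-1}$,
$$w_h:=hPb=R(f-G_h)\ge0 .$$
On $\{G_h<\gamma\}$ we have $b=0$, so $w_h=h(G_h-f)\le hG_h$ there. Therefore
$$\gamma\|w_h\|_1\le\langle G_h,Rf\rangle-\langle G_h,RG_h\rangle+h\gamma\|f\|_1 .$$
Along a sequence $h\to0$, the functions $G_h$ converge weakly in $L^2$ to some $G$ with $0\le G\le\gamma$ and $\|G\|_1\le\|f\|_1$. Then $w_h$ converges weakly to $w=R(f-G)\ge0$. By weak lower semicontinuity, $\gamma\|w\|_1\le\langle G,w\rangle$. This forces $G=\gamma$ on $\{w>0\}$.
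\end{proof}

Until the end of the proof of (a) we write $L=\Delta_\lambda$, $\omega=\omega_\lambda$ and
$$B(x)=\sum_{j:\ \nu_j\ge2}\frac{\nu_j^2}{x_j^2}.$$
Large values of $\lambda$ enter the estimates only through this function.

\begin{Lem}\label{convex}
For all $t>0$ and $x,y\in(0,\infty)^n$,
$$\partial_t^2W_t(x,y)\ge-\Big(\frac{10n}{t^2}+\frac{9B(x)}t\Big)W_t(x,y).$$
\end{Lem}

\begin{proof}
Let $\nu>-1$, and for $z>0$ put
$$\rho=zI_\nu'/I_\nu,\qquad\kappa=z\rho',\qquad r=\sqrt{z^2+\nu^2}.$$
We start with two inequalities of Tur\'an type (compare \cite{Bar}). By \eqref{ode}, $\kappa=r^2-\rho^2$, and so $z(I_\nu^2\kappa)'=2z^2I_\nu^2$. As $z\to0$ we have $I_\nu^2\kappa=O(z^{2\nu+2})\to0$. Thus $\kappa>0$, that is, $|\rho|<r$. The function $\kappa_0=z^2/(r+1)$ satisfies $z\kappa_0'\le2\kappa_0$, whence
$$z(I_\nu^2\kappa_0)'\le2(\rho+1)I_\nu^2\kappa_0\le2z^2I_\nu^2 .$$
Since also $I_\nu^2\kappa_0\to0$ as $z\to0$, it follows that
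$$\kappa\ge\kappa_0\ge r-1-\frac{\nu^2}{r+1}.$$

Now let $x,y>0$, $a=x^2/4t$, $b=y^2/4t$ and $z=2\sqrt{ab}$. Let $\ell=\log p_t^\nu(x,y)$, and denote by dots the derivatives with respect to $\log t$. By \eqref{heat}, $\dot\ell=a+b-1-\rho$ and $\ddot\ell=\kappa-a-b$. Hence
$$\ddot\ell+2\dot\ell\ge-3+J,\qquad J=a+b-r-\frac{\nu^2}{r+1}.$$
We bound $J$ in two ways. First, $r\le a+b+|\nu|$ and $\nu^2/(r+1)\le|\nu|$, so $J\ge-2|\nu|$. Second,
$$r=2\sqrt{a(b+\nu^2/4a)}\le a+b+\nu^2/4a .$$
If $r\ge a/2$, this gives $J\ge-9\nu^2/4a=-9t\nu^2/x^2$. If $r<a/2$, then $J\ge a-2r>0$. So $J\ge-9t\nu^2/x^2$ in both cases.

We use the first bound in the coordinates with $\nu_j<2$ and the second in the others. For $\ell=\log W_t(x,y)$ this yields $\ddot\ell+2\dot\ell\ge-7n-9tB(x)$. To finish, observe that
\[\frac{t^2\partial_t^2W_t(x,y)}{W_t(x,y)}=\ddot\ell+\dot\ell^{\,2}-\dot\ell\ge\ddot\ell+2\dot\ell-\frac94 .\qedhere\]
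\end{proof}

For $f\ge0$ let $\mathcal Gf=\int_0^\infty W_tf\,dt$. If $B\equiv0$, we understand $B\,\mathcal Gf=0$. The next proof combines Rellich's inequality with the local principle of \cite[Section 3.2]{BHV}.

\begin{Lem}\label{rellich}
If $0\le f\in L^1\cap L^2$ and $\alpha>0$, then $\omega(\{B\,\mathcal Gf>\alpha\})\le4n\|f\|_1/\alpha$.
\end{Lem}

\begin{proof}
Let $\nu=\nu_j\ge2$, and let $L_j$ be the Bessel operator in the variable $x_j$. By \eqref{green}, in this variable,
$$x^{-2}|(L_j+\delta)^{-1}g(x)|\le\frac1{2\nu}\int_0^\infty\max\{1,s\}^{-2\nu}|g(sx)|\,s^{2\nu+1}ds .$$
Since $\|g(s\,\cdot)\|_2=s^{-\nu-1}\|g\|_2$, Minkowski's inequality shows that $x_j^{-2}(L_j+\delta)^{-1}$ has norm at most $(\nu^2-1)^{-1}$ on $L^2$. The Hankel multiplier $(L_j+\delta)(L+\delta)^{-1}$ is a contraction of $L^2$. Summing in $j$, we get $\|B(L+\delta)^{-1}\|_{L^2\to L^2}\le2n$.

Apply Lemma \ref{obstacle} with $A=L$ and $\gamma=\alpha/2n$. On $\{w=0\}$ we have $(L+\delta)^{-1}f=(L+\delta)^{-1}G$. Therefore
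$$\omega(\{B(L+\delta)^{-1}f>\alpha\})\le\frac{\|f\|_1}\gamma+\frac{4n^2\gamma\|f\|_1}{\alpha^2}=\frac{4n}\alpha\|f\|_1 .$$
Now let $\delta\downarrow0$ and use monotone convergence.
\end{proof}

We can now treat functions that oscillate rapidly.

\begin{Prop}\label{rough}
Let $\eps=n^{-2}$. Suppose that $|\psi|\le2$ and $\big|\int_0^t\psi\big|\le\eps t$ for all $t>0$. Then $\|T_\lambda^\psi\|_w\le C$.
\end{Prop}

\begin{proof}
Define $\theta(t)=\pi^{-1/2}\int_0^t\psi(s)(t-s)^{-1/2}ds$. Then
$$\int_0^\infty\theta(t)u^2e^{-tu}dt=u^{1/2}m_\psi(u).$$
Split the integral defining $\theta$ at $s=(1-\eps)t$. Integrating by parts in the lower portion and using $|\psi|\le2$ in the upper one, we find
$$|\theta(t)|\le6\sqrt{\eps t}=6\sqrt t/n .$$

Let $0\le f\in L^1\cap L^2$, $f\neq0$, and $\gamma>0$. By subordination, $L^{1/2}$ is submarkovian. Lemma \ref{obstacle} gives
$$f=G+\delta w+L^{1/2}w,\qquad0\le w\le(L^{1/2}+\delta)^{-1}f .$$
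As $L$ is injective, $\delta(L^{1/2}+\delta)^{-1}f\to0$ in $L^2$ when $\delta\to0$. We may thus fix $\delta$ so that $\|G+\delta w\|_2^2\le4\gamma\|f\|_1$.

The subordination formula also gives $w\le\int_0^\infty(\pi s)^{-1/2}W_sf\,ds$. By Tonelli's theorem,
\begin{equation}\label{e1}
\int_0^\infty t^{-1/2}W_tw\,dt\le\sqrt\pi\,\mathcal Gf .
\end{equation}
Moreover, $2\sqrt\pi L^{1/2}w=\int_0^\infty(w-W_tw)t^{-3/2}dt$, as an improper integral in $L^2$. Hence, almost everywhere on $\{w=0\}$,
\begin{equation}\label{e2}
0\le\int_0^\infty t^{-3/2}W_tw\,dt=-2\sqrt\pi L^{1/2}w=2\sqrt\pi(G-f)\le2\sqrt\pi\gamma .
\end{equation}

Lemma \ref{convex} implies
$$|L^2W_tw|\le L^2W_tw+\Big(\frac{20n}{t^2}+\frac{18B}t\Big)W_tw .$$
Indeed, this is clear for nonnegative $w\in C_c((0,\infty)^n)$, and it extends by density to all nonnegative $w\in L^2$. Consequently, for $0<\eta<1$,
$$\Big|\int_\eta^{1/\eta}\theta(t)L^2W_tw\,dt\Big|\le\frac6n\int_\eta^{1/\eta}t^{1/2}\Big[L^2W_tw+\Big(\frac{20n}{t^2}+\frac{18B}t\Big)W_tw\Big]dt .$$
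As $\eta\to0$, the integral on the left converges in $L^2$ to $T_\lambda^\psi L^{1/2}w$. Likewise $\int_\eta^{1/\eta}t^{1/2}L^2W_tw\,dt$ converges in $L^2$ to $\Gamma(3/2)L^{1/2}w$, which is nonpositive on $\{w=0\}$ by \eqref{e2}. Using \eqref{e1} and \eqref{e2} for the other terms, we obtain an absolute constant $C_0$ such that
$$|T_\lambda^\psi L^{1/2}w|\le C_0\big(\gamma+n^{-1}B\,\mathcal Gf\big)\quad\text{a.e. on }\{w=0\}.$$

Given $\alpha>0$, take $\gamma=\alpha/(3C_0)$. Up to a null set,
$$\{|T_\lambda^\psi f|>\alpha\}\subset\{w>0\}\cup\{|T_\lambda^\psi(G+\delta w)|>\alpha/3\}\cup\{B\,\mathcal Gf>n\gamma\}.$$
These three sets have measure at most $C\|f\|_1/\alpha$, by Lemma \ref{obstacle}, Chebyshev's inequality and Lemma \ref{rellich}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Assume that $|\phi|\le1$, let $\eps=n^{-2}$, and set
$$\widetilde\phi(t)=\frac1{\eps t}\int_t^{(1+\eps)t}\phi(s)\,ds=\frac1\eps\int_1^{1+\eps}\phi(vt)\,dv .$$
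Then $|\widetilde\phi|\le1$ and $|t\widetilde\phi'(t)|\le4n^2$. By Theorem \ref{general}, $\|T_\lambda^{\widetilde\phi}\|_w\le C\sqrt{\log(n+1)}$. For $v\ge1$ we have
$$\Big|\int_0^t(\phi(s)-\phi(vs))\,ds\Big|\le2(v-1)t .$$
Averaging in $v$, we see that $\psi=\phi-\widetilde\phi$ satisfies the hypotheses of Proposition \ref{rough}.
\end{proof}

We turn to (b), which we transfer from tori. Consider a torus $\prod_{i=1}^n(\mathbb R/d_i\mathbb Z)$, with arbitrary periods $d_i$. We write $\Pb$ and $\E$ for its Haar probability and expectation, and $W_t$ for its heat semigroup. For a trigonometric polynomial $p=\sum_\xi c_\xi e^{i\xi\cdot x}$ put
$$T^\phi p=\sum_\xi m_\phi(|\xi|^2)c_\xi e^{i\xi\cdot x}.$$
Let $\tau_n(\phi)$ be the supremum of $\alpha\,\Pb(|T^\phi p|>\alpha)$ over all $\alpha>0$, all such tori, and all $p$ with $\E p=0$ and $\E|p|\le1$. Clearly $\tau_n(\phi)\le\tau_{n+1}(\phi)$. The following is a transference lemma of de Leeuw type.

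\begin{Lem}\label{transfer}
For every $\lambda\in(-1/2,\infty)^n$ and $\phi\in L^\infty(0,\infty)$, we have $\tau_n(\phi)\le\|T_\lambda^\phi\|_w$.
\end{Lem}

\begin{proof}
Fix $p$ as above and $0<\eta<1$. Choose $\zeta\in C_c^\infty((0,1)^n)$, with $0\le\zeta\le1$, equal to one on a cube of volume $1-\eta$. Put $\zeta_M(x)=\zeta(x/M-(M,\dots,M))$, which is supported in $Q_M=(M^2,M^2+M)^n$, and let $V_M=\omega_\lambda(Q_M)$. As $M\to\infty$, the density of $\omega_\lambda$ is constant on $Q_M$ up to a factor $1+o(1)$, and the first order coefficients of $\Delta_\lambda$ are $O(M^{-2})$ there. Hence
$$\|(\Delta_\lambda-|\xi|^2)(\zeta_Me^{i\xi\cdot x})\|_2^2=o(V_M).$$
For $\xi\ne0$, the bounded function $m_\phi$ is continuous at $|\xi|^2$. So the spectral theorem gives
$$\|T_\lambda^\phi(\zeta_Mp)-\zeta_MT^\phi p\|_2^2=o(V_M).$$
By periodicity, $\|\zeta_Mp\|_1\le(1+o(1))V_M$ and, for $\alpha'<\alpha$,
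$$\omega_\lambda(\{|T_\lambda^\phi(\zeta_Mp)|>\alpha'\})\ge(1-\eta)V_M\,\Pb(|T^\phi p|>\alpha)-o(V_M).$$
Let $M\to\infty$, and then $\alpha'\to\alpha$ and $\eta\to0$.
\end{proof}

On a torus we cannot freeze variables as in Proposition \ref{finite}. Instead we use Riesz products in very many variables. They stay small in measure up to a prescribed time, and are almost constant soon after it.

\begin{Prop}\label{example}
Let $k$ be large and $N=2\lceil\exp(k4^{k+1})\rceil$. There is $\phi$ with $\|\phi\|_\infty=1$ such that $\tau_{kN}(\phi)\ge ck^{1/4}$.
\end{Prop}

\begin{proof}
Let $q=e^{-1}-e^{-2}$ and $c_0=q^2/256$, and define $\eps>0$ by $k\eps^4=c_0$. For $1\le j\le k$ and $1\le i\le N$, we take a variable $x_{j,i}$ of period $2\pi2^{-j/2}$, and put
$$z_{j,i}=\sqrt{2/N}\,\cos(2^{j/2}x_{j,i}).$$
These functions are independent and symmetric, with variance $1/N$. For a set $S$ of pairs $(j,i)$, the product $z_S=\prod_{(j,i)\in S}z_{j,i}$ satisfies $W_tz_S=e^{-tu_S}z_S$, where $u_S=\sum_{(j,i)\in S}2^j$.

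Let $\Sigma$ and $t_\sigma$ be as in the proof of Proposition \ref{finite}. Define
$$f_\sigma=\prod_{j,i}\big(1+\eps\sigma_je^{2^jt_\sigma}z_{j,i}\big),\qquad f=2^{-k}\sum_{\sigma\in\Sigma}f_\sigma .$$
By the choice of $N$, every factor lies in $[0,2]$. Thus $f\ge0$ and $\E f=1$. Also
\begin{equation}\label{riesz}
W_tf_\sigma=\prod_{j,i}\big(1+\eps\sigma_je^{-2^j(t-t_\sigma)}z_{j,i}\big).
\end{equation}
Let $\phi=\sigma_j$ on $[t_\sigma+2^{-j},t_\sigma+2^{1-j})$, for $\sigma\in\Sigma$ and $1\le j\le k$, and let $\phi=0$ elsewhere. Then
$$T^\phi=\sum_\sigma U_\sigma W_{t_\sigma},\qquad U_\sigma=\sum_{j=1}^k\sigma_j(W_{2^{-j}}-W_{2^{1-j}}).$$
Accordingly $T^\phi f=Y+Z$, where
$$Y=2^{-k}\sum_\sigma U_\sigma W_{t_\sigma}f_\sigma,\qquad Z=2^{-k}\sum_{\sigma'\ne\sigma}U_{\sigma'}W_{t_{\sigma'}}f_\sigma .$$

We first show that $Z$ is negligible. If $t_{\sigma'}>t_\sigma$, then $U_{\sigma'}W_{t_{\sigma'}}f_\sigma$ is a signed sum of $2k$ functions $W_tf_\sigma-1$ with $t\ge t_\sigma+2k$, because $U_{\sigma'}1=0$. For such $t$, \eqref{riesz} gives
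$$\E|W_tf_\sigma-1|^2\le\exp(ke^{-8k})-1\le2ke^{-8k}.$$
If $t_{\sigma'}<t_\sigma$, it is a signed sum of $2k$ functions $W_tf_\sigma$ with $t\le t_\sigma-k$. We use the inequality $\sqrt{1+y}\le1+y/2-y^2/16$, valid for $|y|\le1$. The factors with $j=1$ in \eqref{riesz} then give
$$\E(W_tf_\sigma)^{1/2}\le\exp(-\eps^2e^{4k}/16)\le e^{-2k}$$
for large $k$. By the subadditivity of $y\mapsto|y|^{1/2}$,
\begin{equation}\label{Zsmall}
\E|Z|^{1/2}\le4^k(2k)^{5/4}e^{-2k}\longrightarrow0,\qquad k\to\infty .
\end{equation}

Next we compute $Y$. Let $d_j(S)$ be the number of pairs in $S$ with first entry $j$. Then
$$W_{t_\sigma}f_\sigma=\sum_S\eps^{|S|}\prod_l\sigma_l^{d_l(S)}\,z_S .$$
Let $\mathcal S_j$ be the family of sets $S$ such that $d_j(S)$ is odd and $d_l(S)$ is even for all $l\ne j$. These families are disjoint, and averaging in $\sigma$ we obtain
$$Y=\sum_{j=1}^k\sum_{S\in\mathcal S_j}\eps^{|S|}\big(e^{-2^{-j}u_S}-e^{-2^{1-j}u_S}\big)z_S .$$
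The sets with one element contribute $Y_1=q\eps\sum_{j,i}z_{j,i}$. We have $\E Y_1^2=q^2k\eps^2$ and $\E Y_1^4\le3(\E Y_1^2)^2$. The Paley--Zygmund inequality gives
$$\Pb\big(|Y_1|\ge q\eps\sqrt k/2\big)\ge3/16 .$$
The $z_S$ are orthogonal, $\E z_S^2=N^{-|S|}$, and $\binom Nd N^{-d}\le1/d!$. Therefore
$$\E|Y-Y_1|^2\le k\big(\sinh(\eps^2)\cosh^{k-1}(\eps^2)-\eps^2\big)\le k\eps^2\big(e^{k\eps^4/2}-1\big)\le c_0k\eps^2 .$$
Hence $\Pb(|Y-Y_1|>q\eps\sqrt k/4)\le16c_0/q^2=1/16$. Since $\eps\sqrt k=(c_0k)^{1/4}$, these estimates and \eqref{Zsmall} show that
$$\Pb\big(|T^\phi f|>q(c_0k)^{1/4}/8\big)\ge1/16$$
for large $k$. As $T^\phi1=0$, it remains to take $p=(f-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $n$ is large and $k=\lfloor\frac12\log\log n\rfloor$, then $kN\le n$. So the first assertion follows from Proposition \ref{example} and Lemma \ref{transfer}.

The functional $\tau=\sup_n\tau_n$ is lower semicontinuous and homogeneous on $L^\infty(0,\infty)$, and $\tau(\phi+\psi)\le2\tau(\phi)+2\tau(\psi)$. If it were finite everywhere, Baire's theorem would make it bounded on some ball, and hence on the unit ball. This contradicts Proposition \ref{example}. Thus $\tau_n(\phi)\uparrow\infty$ for some $\phi$, and Lemma \ref{transfer} gives the second assertion.
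\end{proof}

\section{Proof of Theorem \ref{imag}}

Let $\phi(t)=t^{-i\beta}$ and $\Gamma_\beta=\Gamma(1-i\beta)$. Then
$$m_\phi(u)=\Gamma_\beta u^{i\beta},\qquad|\Gamma_\beta|^{-2}=\frac{\sinh\pi\beta}{\pi\beta}.$$
So we have to show that $\|m_\phi(L)\|_w\le C$, and that $\|T_\lambda^\phi\|_w\ge1/8$ for large $n$.

For the upper bound we verify \eqref{maxhyp} with an absolute constant. Put $b=|1-i\beta|$, and note that $|\Gamma_\beta|\le Cb^{-2}$. We have $m_{\phi_s}(u)=s^{-i\beta}M(su)$, where
$$M(z)=\int_0^\infty(1+t)^{-i\beta}ze^{-tz}dt,\qquad zM'(z)=\int_0^\infty(1+t)^{-i\beta}z(1-tz)e^{-tz}dt .$$
The inequality $|(1+t)^{-i\beta}-1|\le bt$ gives
$$|M(z)-1|+|zM'(z)|\le Cb/z .$$
One integration by parts, with the primitive $(1+t)^{1-i\beta}/(1-i\beta)$, gives
$$|M(z)|+|zM'(z)|\le C(1+z)/b .$$
Finally, a change of variable shows that
$$M(z)=\Gamma_\beta z^{i\beta}e^z-z\int_0^1v^{-i\beta}e^{(1-v)z}dv .$$
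We use these three facts for $z\ge b$, for $1\le z\le b$ and for $z\le1$, respectively. They show that the function
$$E(z)=M(z)-\Gamma_\beta z^{i\beta}e^{-z}-(1-e^{-z/b})$$
satisfies
$$|E(z)|+|zE'(z)|\le C\begin{cases}z,&0<z\le1,\\ z/b,&1\le z\le b,\\ b/z,&z\ge b.\end{cases}$$
Thus $\int_0^\infty(|E|^2+|zE'|^2)\,dz/z\le C$, uniformly in $\beta$. For injective $L$,
$$|m_{\phi_s}(L)g|\le|E(sL)g|+|\Gamma_\beta|\,|W_sL^{i\beta}g|+|g|+|W_{s/b}g| .$$
Now \eqref{sob} and \eqref{stein} yield \eqref{maxhyp} with $A=C$, and Proposition \ref{reduction} gives the upper bound.

For the lower bound we work on $(\mathbb R/2\pi\mathbb Z)^n$. Let $z_i=\cos x_i$, and put
$$\Pi(a)=\prod_{i=1}^n(1+az_i),\qquad S=\sum_iz_i,\qquad Q=\sum_iz_i^2 .$$
The function $f=\Pi(1)$ is nonnegative, $\E f=1$, and $W_tf=\Pi(e^{-t})$. Hence
$$T^\phi f=\int_0^1\phi\big(\log(1/a)\big)\Pi'(a)\,da .$$
By Chebyshev's inequality, the set $\Omega=\{|S|\le\sqrt{2n},\ Q\ge n/4\}$ has probability at least $1/2$ when $n\ge8$. We have $1+y\le e^{y-y^2/4}$ for $|y|\le1$, and
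$$\Pi'(a)=S\,\Pi(a)-a\sum_iz_i^2\prod_{l\ne i}(1+az_l).$$
Writing $v=a\sqrt n$, we deduce that on $\Omega$, for $0\le a\le1$,
$$0\le\Pi(a)\le e^{2v-v^2/16},\qquad|\Pi'(a)|\le C\sqrt n\,(1+v)e^{2v-v^2/16}.$$
Let $t_n=\frac12\log n$. Since $\int_0^1\Pi'=\Pi(1)-1$, on $\Omega$ we obtain
$$|T^\phi f+\phi(t_n)|\le e^{2\sqrt n-n/16}+C\int_0^{\sqrt n}\Big|\Big(1-\frac{\log v}{t_n}\Big)^{-i\beta}-1\Big|(1+v)e^{2v-v^2/16}dv .$$
The right-hand side tends to zero as $n\to\infty$, by dominated convergence. As $|\phi(t_n)|=1$, it follows that $|T^\phi f|>1/2$ on $\Omega$ for $n\ge n(\beta)$. Taking $p=(f-1)/2$ we get $\tau_n(\phi)\ge1/8$, and Lemma \ref{transfer} completes the proof. \qed

\end{document}
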